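\documentclass[11pt]{amsart}
\usepackage[text={420pt,660pt},centering]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dr}{\partial}
\newcommand{\si}{\sigma}
\newcommand{\de}{\delta}
\renewcommand{\bar}{\overline}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\Var}{\mathbf{Var}}

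\begin{document}

\title[The bipartite free energy bound]{A short proof of the Hamilton--Jacobi bound for the bipartite spin glass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mourrat proved that the free energy of the bipartite spin glass is asymptotically bounded, on one side, by the solution to a nonconvex Hamilton--Jacobi equation. We give a short proof of this theorem, based on Gaussian integration by parts and on completing a square. It needs no perturbation Hamiltonian, ultrametricity, synchronization or concentration inequality, and it yields an explicit bound for each system size.
\end{abstract}

\maketitle

\section{Introduction}

For $\si=(\si_1,\si_2)\in\R^N\times\R^N$, consider the energy
\begin{equation*}
H_N(\si):=N^{-\frac12}\sum_{i,j=1}^N J_{ij}\,\si_{1,i}\,\si_{2,j},
\end{equation*}
where the matrix $J$ has independent standard Gaussian entries. The reference measure is $P_N:=\pi_1^{\otimes N}\otimes\pi_2^{\otimes N}$, for two arbitrary probability measures $\pi_1,\pi_2$ on $[-1,1]$. Let $\cP_p$ be the set of probability measures on $\R_+$ with a finite moment of order $p$, and let $Q_\nu:(0,1)\to\R_+$ be the quantile function of such a measure $\nu$. Given a pair $\mu=(\mu_1,\mu_2)$, let $\widehat\mu$ be the image of the Lebesgue measure on $(0,1)$ under $(Q_{\mu_1},Q_{\mu_2})$. Our purpose is to give a simple proof of the following result, which is \cite[Theorem~1.1]{M}.

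\begin{theorem}[Mourrat]\label{t.main}
For all $t\ge0$,
\begin{equation}\label{e.main}
\liminf_{N\to\infty}-\frac1N\E\log\int\exp\Big(\sqrt{2t}\,H_N(\si)-\frac tN|\si_1|^2|\si_2|^2\Big)\,\dd P_N(\si)\ge f(t,(\de_0,\de_0)),
\end{equation}
where, with $\psi$ as in \eqref{e.psi} below, the function $f$ solves
\begin{equation}\label{e.hj}
\dr_tf-\int\dr_{\mu_1}f\,\dr_{\mu_2}f\,\dd\widehat\mu=0\quad\text{on }\R_+\times\cP_2^2,\qquad f(0,\cdot)=\psi.
\end{equation}
\end{theorem}

We also prove the extension to every $\mu\in\cP_2^2$ given in \cite[Theorem~2.7]{M}; see Theorem~\ref{t.full}. As in \cite{M}, the function $f$ is by definition the limit, as $K\to\infty$, of the viscosity solutions $f^{(K)}$ to
\begin{equation}\label{e.hjK}
\dr_tu-\sH(\nabla u)=0,\qquad\text{where }\ \sH(r):=K\sum_{k=1}^Kr_{1,k}\,r_{2,k}.
\end{equation}
This equation is posed on a cone of $\R^{2K}$, with a Neumann boundary condition. We will show that, for every $N\ge1$ and $K\ge3$, the quantity under the $\liminf$ in \eqref{e.main} is at least
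\begin{equation*}
f^{(K)}(t,0)-\frac{6+11t}{K}-\frac{8K^4t}{\sqrt N}.
\end{equation*}
The proof applies to any Lipschitz subsolution with the same initial condition. The well-posedness results of \cite{M} are therefore needed only to give a meaning to the symbol~$f$.

Here is the idea. One adds $K$ Gaussian external fields to the energy, and integrates them out one after the other. This procedure comes with a probability measure $\bE$ and a filtration. Let $m_{1,k}$, $m_{2,k}$ and $M_k$ be the conditional expectations of $\si_1$, $\si_2$ and $\si_1\otimes\si_2$ at level $k$, and let $p_{a,k}:=N^{-1}\bE|m_{a,k}|^2$. The time derivative of the free energy is the average over $k$ of $N^{-2}\bE|M_k|^2$, while the nonlinear term in \eqref{e.hjK} is the average of $p_{1,k}p_{2,k}$. We only need to bound the former from below by the latter, so we write
\begin{equation*}
|M_k|^2\ge2M_k\cdot V-|V|^2,\qquad\text{with }\ V:=m_{1,k}\otimes m_{2,k-1}.
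\end{equation*}
The main point is that the second factor of $V$ lags one level behind the first. It does not depend on the fields of levels $k$ and $k+1$, so it is unaffected by an integration by parts in these fields. As a result, the expectation of the right side is exactly $N^2p_{1,k}p_{2,k-1}$ plus a single covariance, which involves a derivative of the energy. The lag costs at most $1/K$ in total, because $p_{2,k}$ is monotone in $k$.

Two further observations complete the argument. First, Jensen's inequality allows us to replace the average of the logarithm over $J$ by a small positive moment. The covariance is then controlled by one second derivative of the free energy. Second, the free energy at finite $N$ is smooth, so it can serve to build a test function for $f^{(K)}$. At the point of contact, the required bound on the second derivative holds automatically.

We now turn to earlier work. The proof in \cite{M}, extended to vector spins in \cite{M2}, adds a family of perturbations to the energy, proves a uniform concentration estimate, and derives the Ghirlanda--Guerra identities \cite{GG} at contact points. It then appeals to Panchenko's ultrametricity theorem \cite{Pultra} and to a finitary form of his synchronization theorem \cite{Pmulti}. The theory of the equation was later streamlined in \cite{CX1,CX2}. The bound is now known to be sharp for centered Ising spins \cite{CIM} and for spherical models \cite{CM}.

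A different method was introduced by Ho \cite{Ho}, who proved that the free energy converges, using a Brascamp--Lieb argument that he credits to Aronow and Lopatto. Boursier and Mourrat \cite{BM}, for Ising spins with external fields, and Chen, Ho and Issa \cite{CHI}, for vector spins, went on to identify the limit without ultrametricity. These are the closest works to ours, and they prove much more than a one-sided bound. The formula in \cite{CHI} is a minimum of solutions to Hamilton--Jacobi equations, and comparing each of them with $f$ offers a second route to Theorem~\ref{t.main}. That route goes through a Parisi equation in dimension of order $N$ and its diffusion, the Brascamp--Lieb inequality, the permutation symmetry of configurations with a given empirical measure, the computation of a constrained initial condition, and a discretization of the spins. None of these steps is needed here.

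Several of our ingredients are borrowed. The idea that a contact point provides a bound on second derivatives, and hence on fluctuations, is from \cite{M}. So is the use of the monotonicity of $\sH$ near the boundary; see also \cite{CX2}. The calculations of Section~\ref{s.defs} are classical \cite{Gue}, \cite[Chapter~14]{Tbook}. Testing a term of the energy against a bounded function and integrating by parts is the mechanism of \cite{GG}. The martingales $m_{a,k}$, and the fact that they vary little between most nearby levels, are used in continuous time in \cite{Ho}, and an auxiliary hierarchy serves a related purpose for diluted models in \cite{OAI}. Positive moments of the partition function are treated as a level of the Parisi recursion in \cite{Tld}, and the doubling of variables is standard \cite{CIL}. What appears to be new is the inequality of Proposition~\ref{p.key}, and the observation that it suffices for the theorem.

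Section~\ref{s.defs} introduces the enriched free energy and computes its derivatives. Section~\ref{s.visc} recalls the definition of $f$ and proves a deterministic comparison result. Section~\ref{s.super} contains the main inequality and concludes the proof.

\section{Definitions and first properties}\label{s.defs}

We use the Euclidean scalar product and norm for both vectors and matrices. Let $K\ge1$. For $q=(q_{a,k})_{a\in\{1,2\},1\le k\le K}\in\R^{2K}$, we set $q_{a,0}:=0$ and $\Delta q_{a,k}:=q_{a,k}-q_{a,k-1}$, and we define
\begin{equation*}
\rho(q):=\min_{a,k}\Delta q_{a,k},\qquad U_K:=\{q:\rho(q)>0\},\qquad\bar U_K:=\{q:\rho(q)\ge0\}.
\end{equation*}
Fix $t\ge0$, $q\in\bar U_K$ and exponents
\begin{equation*}
0\le\zeta_0\le\zeta_1\le\dots\le\zeta_K\le\zeta_{K+1}=1,
\end{equation*}
and write $w_k:=\zeta_{k+1}-\zeta_k$ and $s_{a,k}:=(2\Delta q_{a,k})^{1/2}$. Our variables are $z_0:=J$, the fields $z_k=(z_{1,k},z_{2,k})\in\R^N\times\R^N$ for $1\le k\le K$, and $z_{K+1}:=\si$. The symbol $\E_{z_k}$ stands for integration in $z_k$, against the standard Gaussian measure if $k\le K$, and against $P_N$ if $k=K+1$. The enriched energy is
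\begin{equation*}
\cH:=\sqrt{2t}\,H_N(\si)-\frac tN|\si_1|^2|\si_2|^2+\sum_{a=1}^2\Big(\sum_{k=1}^Ks_{a,k}\,z_{a,k}\cdot\si_a-q_{a,K}|\si_a|^2\Big).
\end{equation*}
Starting from $X_{K+1}:=\cH$, we define functions $X_k$ of $(z_0,\dots,z_k)$ by
\begin{equation}\label{e.rec}
X_{k-1}:=\zeta_k^{-1}\log\E_{z_k}\exp(\zeta_kX_k)\qquad(k=K+1,\dots,0),
\end{equation}
where the right side is read as $\E_{z_k}X_k$ if $\zeta_k=0$. The last term $X_{-1}$ is a number, and we set
\begin{equation*}
F_\zeta(t,q):=-N^{-1}X_{-1}.
\end{equation*}
By induction, each $X_k$ grows at most linearly in the Gaussian variables, locally uniformly in $(t,q)$. For $(t,q)\in(0,\infty)\times U_K$, it is smooth in $t$, $q$ and these variables, with derivatives of at most exponential growth. This justifies the differentiations and integrations by parts below. It also shows that $F_\zeta$ is continuous on $\R_+\times\bar U_K$ and smooth on $(0,\infty)\times U_K$.

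Now sample $z_0,\dots,z_{K+1}$ in this order, giving $z_k$ the conditional density $e^{\zeta_k(X_k-X_{k-1})}$ with respect to its reference measure. The joint density is $e^L$, with
\begin{equation}\label{e.L}
L=\sum_{k=0}^{K+1}\zeta_k(X_k-X_{k-1})=\cH-\sum_{k=0}^Kw_kX_k-\zeta_0X_{-1}.
\end{equation}
We write $\bE$ and $\Var$ for the expectation and the variance under this law, and $\bE_k$ for the conditional expectation given $z_0,\dots,z_k$, so that $\bE_{-1}=\bE$. For $0\le k\le K$, let
\begin{equation*}
m_{a,k}:=\bE_k[\si_a],\qquad M_k:=\bE_k[\si_1\otimes\si_2],\qquad p_{a,k}:=N^{-1}\bE|m_{a,k}|^2.
\end{equation*}
Since $(m_{a,k})_k$ is a martingale and $|\si_a|^2\le N$, we have
\begin{equation}\label{e.mono}
0\le p_{a,0}\le p_{a,1}\le\dots\le p_{a,K}\le1.
\end{equation}
Let a prime denote the derivative with respect to $t$, a coordinate of $q$, or a coordinate of one of $z_0,\dots,z_{k-1}$. Differentiating \eqref{e.rec} gives, for $0\le k\le K+1$,
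\begin{equation}\label{e.chain}
X_{k-1}'=\bE_{k-1}[X_k']=\bE_{k-1}[\cH'],\qquad X_{k-1}''=\bE_{k-1}\big[X_k''+\zeta_k(X_k'-X_{k-1}')^2\big].
\end{equation}

\begin{lemma}[Integration by parts]\label{l.ibp}
Let $(t,q)\in(0,\infty)\times U_K$, $a\in\{1,2\}$ and $1\le k\le K$. For every bounded measurable function $g$ of $(\si,z_0,\dots,z_{k-1})$,
\begin{equation}\label{e.ibp}
\bE\big[g\,\dr_{q_{a,k}}\cH\big]=-w_k\,\bE[g\,\si_a\cdot m_{a,k}].
\end{equation}
Moreover,
\begin{equation}\label{e.der}
\dr_{q_{a,k}}F_\zeta=w_k\,p_{a,k},\qquad\dr_tF_\zeta=N^{-2}\sum_{j=0}^Kw_j\,\bE|M_j|^2,
\end{equation}
and
\begin{equation}\label{e.var}
\zeta_0\Var\big(\dr_{q_{a,k}}\cH\big)\le N\big(\rho(q)^{-1}-\dr_{q_{a,k}}^2F_\zeta\big).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1.} By \eqref{e.chain}, we have $\nabla_{z_{a,\ell}}X_j=s_{a,\ell}\,m_{a,j}$ for $1\le\ell\le j\le K$. If $k\le\ell\le K$, then $g$ does not depend on $z_\ell$. We integrate by parts in $z_{a,\ell}$, all other variables including $\si$ being fixed, and use \eqref{e.L} to get
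\begin{equation}\label{e.ibp0}
\bE[g\,z_{a,\ell}\cdot\si_a]=\bE[g\,\si_a\cdot\nabla_{z_{a,\ell}}L]=s_{a,\ell}\,\bE\Big[g\Big(|\si_a|^2-\sum_{j=\ell}^Kw_j\,\si_a\cdot m_{a,j}\Big)\Big].
\end{equation}
On the other hand,
\begin{equation*}
\dr_{q_{a,k}}\cH=\frac{z_{a,k}\cdot\si_a}{s_{a,k}}-\frac{z_{a,k+1}\cdot\si_a}{s_{a,k+1}},
\end{equation*}
where the last fraction is replaced by $|\si_a|^2$ if $k=K$. When we apply \eqref{e.ibp0} to this difference, only the term $j=k$ survives. This is \eqref{e.ibp}. Taking $g=1$ and using \eqref{e.chain} gives the first part of \eqref{e.der}.

For the second part, let $\tau:=\si_1\otimes\si_2$. We have
\begin{equation*}
\dr_t\cH=\frac{J\cdot\tau}{\sqrt{2tN}}-\frac{|\tau|^2}N,\qquad\nabla_JL=\sqrt{\frac{2t}N}\Big(\tau-\sum_{j=0}^Kw_jM_j\Big).
\end{equation*}
An integration by parts in $J$ thus yields $\dr_tX_{-1}=\bE[\dr_t\cH]=-N^{-1}\sum_jw_j\bE|M_j|^2$.

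\emph{Step 2.} Let primes denote derivatives in $q_{a,k}$. By \eqref{e.chain}, the sequence $(X_j')$ is a martingale that starts at $\bE[\cH']$ and ends at $\cH'$. Its increments are orthogonal and $\zeta_j\ge\zeta_0$, so
\begin{equation*}
-NF_\zeta''=X_{-1}''=\bE[\cH'']+\sum_{j=0}^{K+1}\zeta_j\,\bE\big[(X_j'-X_{j-1}')^2\big]\ge\bE[\cH'']+\zeta_0\Var(\cH').
\end{equation*}
The quantity $-\cH''$ is the sum of $s_{a,\ell}^{-3}\,z_{a,\ell}\cdot\si_a$ over the indices $\ell\in\{k,k+1\}$ with $\ell\le K$. Since $\bE[\si_a\cdot m_{a,j}]=Np_{a,j}\ge0$, the identity \eqref{e.ibp0} with $g=1$ bounds the expectation of each term by $Ns_{a,\ell}^{-2}\le N/(2\rho(q))$. This proves \eqref{e.var}.
\end{proof}

When $\zeta_0=0$, we associate with $(\zeta,q)$ the pair of probability measures
\begin{equation}\label{e.mu}
\mu_a=\sum_{k=0}^Kw_k\,\de_{q_{a,k}}\qquad(a\in\{1,2\}),
\end{equation}
so that $Q_{\mu_a}=q_{a,k}$ on $(\zeta_k,\zeta_{k+1})$. Every pair of finitely supported measures on $\R_+$ arises in this way. We equip $\cP_1^2$ with the distance $W(\mu,\nu):=\sum_a\int_0^1|Q_{\mu_a}-Q_{\nu_a}|$.

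\begin{lemma}[Dependence on the measures]\label{l.lip}
When $\zeta_0=0$, the number $F_\zeta(t,q)$ is a function of $t$ and of the pair $\mu$ in \eqref{e.mu}, which we denote by $\bar F_N(t,\mu)$. It satisfies
\begin{equation}\label{e.lip}
|\bar F_N(t,\mu)-\bar F_N(t,\nu)|\le W(\mu,\nu),
\end{equation}
and thus extends to $\R_+\times\cP_1^2$. Finally, the function
\begin{equation}\label{e.psi}
\psi:=\bar F_N(0,\cdot)
\end{equation}
does not depend on $N$.
\end{lemma}

\begin{proof}
Insert a new level just after a level $k\in\{0,\dots,K\}$, with any exponent in $[\zeta_k,\zeta_{k+1}]$ and with the values $q_{1,k},q_{2,k}$ repeated. This does not change $\mu$. It does not change $F_\zeta(t,q)$ either, since $\cH$ does not depend on the new field. Hence any two sets of parameters can be refined so as to share the same $\zeta$. If they are $(\zeta,q)$ and $(\zeta,\widetilde q)$, and represent $\mu$ and $\nu$, then \eqref{e.der} and \eqref{e.mono} give
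\begin{equation*}
|F_\zeta(t,q)-F_\zeta(t,\widetilde q)|\le\sum_{a,k}w_k|q_{a,k}-\widetilde q_{a,k}|=W(\mu,\nu).
\end{equation*}
This proves the first two claims. At $t=0$, since $P_N$ is a product measure, $X_K$ is the sum over $i\le N$ of one fixed function of the $i$-th coordinates of the fields. Each step of \eqref{e.rec} preserves this form, so $X_{-1}$ is proportional to $N$.
\end{proof}

The function $\bar F_N$ is the enriched free energy of \cite{M}. Indeed, every finitely supported $\mu$ can be represented with $0=\zeta_0=\zeta_1<\zeta_2<\dots<\zeta_K<1$. Let $(v_\alpha)_{\alpha\in\N^{K-1}}$ be the Poisson--Dirichlet cascade with parameters $\zeta_2,\dots,\zeta_K$. Attach an independent standard Gaussian vector $y_\beta\in\R^{2N}$ to each vertex $\beta$ of the underlying tree, and write $\alpha|\ell$ for the ancestor of $\alpha$ at depth $\ell$. The standard formula for cascades \cite[Theorem~2.9]{Pbook}, applied conditionally on $J$ and on the field at the root, states that
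\begin{equation*}
\E\log\sum_{\alpha\in\N^{K-1}}v_\alpha\exp X_K\big(J,y_{\alpha|0},\dots,y_{\alpha|K-1}\big)=X_{-1}.
\end{equation*}
The left side is the definition of $-N\bar F_N(t,\mu)$ in \cite{M}. Cascades play no further role.

We can now state the general form of the result. Theorem~\ref{t.main} is the case $\mu=(\de_0,\de_0)$.

\begin{theorem}[Mourrat]\label{t.full}
For all $t\ge0$ and $\mu\in\cP_2^2$,
\begin{equation*}
\liminf_{N\to\infty}\bar F_N(t,\mu)\ge f(t,\mu).
\end{equation*}
\end{theorem}

\section{Viscosity subsolutions}\label{s.visc}

This section is deterministic. We first recall from \cite[Section~3]{M} what $f$ is. For $x\in\dr U_K$, let $\mathbf n(x)$ be the set of unit vectors $n$ such that $(y-x)\cdot n\le0$ for all $y\in\bar U_K$.

\begin{definition}\label{d.sub}
A continuous function $u$ on $\R_+\times\bar U_K$ is a \emph{subsolution} to \eqref{e.hjK} if the following holds. Whenever $\phi$ is smooth on $(0,\infty)\times\bar U_K$ and $u-\phi$ has a local maximum at a point $(t,x)$ of this set, either $(\dr_t\phi-\sH(\nabla\phi))(t,x)\le0$, or else $x\in\dr U_K$ and $\inf_{n\in\mathbf n(x)}n\cdot\nabla\phi(t,x)\le0$.
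\end{definition}

We pass between points $x\in\bar U_K$ and pairs of measures $\mu\in\cP_1^2$ by setting
\begin{equation*}
\mu^x_a:=\frac1K\sum_{k=1}^K\de_{x_{a,k}},\qquad x^{(K)}_{a,k}(\mu):=K\int_{(k-1)/K}^{k/K}Q_{\mu_a}.
\end{equation*}
The solution to \eqref{e.hj} is defined in \cite[Propositions~3.4 and~3.7]{M} as
\begin{equation}\label{e.def.f}
f(t,\mu):=\lim_{K\to\infty}f^{(K)}\big(t,x^{(K)}(\mu)\big),
\end{equation}
where $f^{(K)}$ is the Lipschitz viscosity solution to \eqref{e.hjK} on $\R_+\times\bar U_K$, with Neumann boundary condition and with $f^{(K)}(0,x)=\psi(\mu^x)$. All we use about $f^{(K)}$ is that it is a Lipschitz subsolution with this initial condition.

The next result compares a subsolution with a smooth function $G$. The supersolution inequality for $G$ is required only away from the boundary, and only where certain second derivatives are not too negative. We write
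\begin{equation*}
S(x):=K^{-1}(x_{1,K}+x_{2,K}).
\end{equation*}

\begin{proposition}[Comparison with a smooth function]\label{p.comp}
Let $K\ge3$ and $\gamma\ge0$, and let $u$ be a Lipschitz subsolution to \eqref{e.hjK}. Let $G$ be continuous on $\R_+\times\bar U_K$ and smooth on $(0,\infty)\times U_K$. Assume that
\begin{enumerate}
\item[(i)] $\dr_tG\ge0$ and $\nabla G\in\bar U_K\cap[0,2/K]^{2K}$ on $(0,\infty)\times U_K$;
\item[(ii)] $G(0,\cdot)\ge u(0,\cdot)+S$;
\item[(iii)] $\dr_tG\ge\sH(\nabla G)-\gamma$ at every $(t,q)\in(0,\infty)\times U_K$ such that
\begin{equation}\label{e.good}
\rho(q)^{-1}-\dr^2_{q_{1,k}}G(t,q)\le16K^5\qquad\text{for all }k\in\{1,\dots,K\}.
\end{equation}
\end{enumerate}
Then $u(t,x)\le G(t,x)+\gamma t+6(1+t)/K$ for all $(t,x)\in\R_+\times\bar U_K$.
\end{proposition}

\begin{proof}
Let $\eta:=K^{-3}$ and $\de>0$. For $(t,x,q)\in\R_+\times\bar U_K\times U_K$, define
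\begin{gather*}
B(q):=\sum_{a,k}\frac{\eta^3}{\Delta q_{a,k}},\\
\Phi(t,x,q):=u(t,x)-G(t,q)-\frac12|x-q|^2-B(q)-\Big(\gamma+\frac6K\Big)t-\de t^2.
\end{gather*}
If $C$ is a Lipschitz constant of $u$, then (i) and (ii) give
\begin{equation}\label{e.coercive}
\Phi(t,x,q)\le Ct-\de t^2-S(x)-B(q)+\sum_{a,k}\Big(\frac2K|x_{a,k}-q_{a,k}|-\frac12|x_{a,k}-q_{a,k}|^2\Big).
\end{equation}
The coordinates of $x$ lie in $[0,KS(x)]$, and $B$ blows up at $\dr U_K$. Hence $\Phi$ attains its maximum, at a point that we call $(t,x,q)$. We suppose that $t>0$, and reach a contradiction in the first two steps. Write $r:=x-q$ and $b:=\nabla G(t,q)$.

\emph{Step 1.} We use the maximality in $(t,x)$. The function
\begin{equation*}
\phi(s,y):=G(s,q)+\tfrac12|y-q|^2+(\gamma+6/K)s+\de s^2
\end{equation*}
is smooth, $u-\phi$ is maximal at $(t,x)$, and $\nabla\phi(t,x)=r$. The set $U_K$ contains a closed ball of some radius $\varepsilon>0$ around $q$. If $x\in\dr U_K$ and $n\in\mathbf n(x)$, we therefore have $(q+\varepsilon n-x)\cdot n\le0$, that is, $n\cdot r\ge\varepsilon$. This excludes the second alternative in Definition~\ref{d.sub}, and so
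\begin{equation}\label{e.sub}
\dr_tG(t,q)+\gamma+\frac6K+2\de t\le\sH(r).
\end{equation}

\emph{Step 2.} We use the maximality in $q$. Let $\lambda_{a,k}:=\eta^3(\Delta q_{a,k})^{-2}$ for $1\le k\le K$, and $\lambda_{a,K+1}:=0$. The first-order condition reads
\begin{equation}\label{e.first}
b_{a,k}-r_{a,k}=\lambda_{a,k}-\lambda_{a,k+1}\qquad(1\le k\le K).
\end{equation}
Since $\Delta b_{a,k}\ge0$ and the $\lambda$'s are nonnegative, it implies that $\Delta r_{a,k}\ge-2\lambda_{a,k}$. Since $x\in\bar U_K$, we also have $\Delta r_{a,k}\ge-\Delta q_{a,k}$. Using the first bound if $\Delta q_{a,k}\ge\eta$, and the second otherwise, we find that
\begin{equation*}
\Delta r_{a,k}\ge-2\eta.
\end{equation*}
In particular $r_{a,k}\ge-2K\eta$, and summing \eqref{e.first} gives
\begin{equation*}
\lambda_{a,k}=\sum_{j=k}^K(b_{a,j}-r_{a,j})\le2+2K^2\eta\le3.
\end{equation*}
By \eqref{e.first}, a summation by parts, and the last two displays,
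\begin{equation}\label{e.H}
\begin{aligned}
\sH(b)-\sH(r)&=K\sum_{k=1}^K\big((b_{1,k}-r_{1,k})\,b_{2,k}+(b_{2,k}-r_{2,k})\,r_{1,k}\big)\\
&=K\sum_{k=1}^K\big(\lambda_{1,k}\,\Delta b_{2,k}+\lambda_{2,k}\,\Delta r_{1,k}\big)\ge-6K^2\eta=-\frac6K.
\end{aligned}
\end{equation}
The bound $\lambda_{a,k}\le3\le K$ also shows that $\rho(q)\ge K^{-5}$. By the second-order condition,
\begin{equation*}
-\dr^2_{q_{1,k}}G(t,q)\le1+\dr^2_{q_{1,k}}B(q)\le1+\frac{2(\lambda_{1,k}+\lambda_{1,k+1})}{\rho(q)}\le1+12K^5.
\end{equation*}
Thus \eqref{e.good} holds. Now (iii) and \eqref{e.H} give $\sH(r)\le\dr_tG(t,q)+\gamma+6/K$, which contradicts~\eqref{e.sub}.

\emph{Step 3.} The maximum is therefore attained at $t=0$. Each of the $2K$ terms of the sum in \eqref{e.coercive} is at most $2K^{-2}$, so $\Phi\le4/K$ everywhere. Given an arbitrary $(t,x)\in\R_+\times\bar U_K$, we apply this with $q_{a,k}:=x_{a,k}+k\eta$. For this choice,
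\begin{equation*}
G(t,q)-G(t,x)+\tfrac12|x-q|^2+B(q)\le4K^{-2}+K^{-3}+2K^{-5}\le2/K.
\end{equation*}
Letting $\de$ tend to zero completes the proof.
\end{proof}

\section{The free energy is almost a supersolution}\label{s.super}

In this section we prove the following estimate, and then deduce Theorem~\ref{t.full} from it.

\begin{theorem}[Bound at finite $N$]\label{t.finite}
Let $N\ge1$ and $K\ge3$. Let $u$ be a Lipschitz subsolution to \eqref{e.hjK} such that $u(0,x)\le\bar F_N(0,\mu^x)$ for all $x\in\bar U_K$. Then, for all $(t,x)\in\R_+\times\bar U_K$,
\begin{equation*}
u(t,x)\le\bar F_N(t,\mu^x)+3S(x)+\frac{6+11t}{K}+\frac{8K^4t}{\sqrt N}.
\end{equation*}
\end{theorem}

The next inequality takes the place of the perturbation, ultrametricity and synchronization arguments of \cite{M}. The quantities under its square roots are nonnegative by~\eqref{e.var}.

\begin{proposition}[Differential inequality]\label{p.key}
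If $\zeta_0>0$, then at every point $(t,q)$ of $(0,\infty)\times U_K$,
\begin{equation*}
\dr_tF_\zeta\ge\sum_{k=1}^Kw_k\,p_{1,k}\,p_{2,k-1}-\frac2{\sqrt{\zeta_0N}}\sum_{k=1}^K\big(\rho(q)^{-1}-\dr^2_{q_{1,k}}F_\zeta\big)^{\frac12}.
\end{equation*}
\end{proposition}

\begin{proof}
Fix $k\in\{1,\dots,K\}$, and set
\begin{equation*}
V:=m_{1,k}\otimes m_{2,k-1},\qquad g:=N^{-1}\big(2\,\si_2\cdot m_{2,k-1}-|m_{2,k-1}|^2\big).
\end{equation*}
The variable $g$ is a function of $(\si,z_0,\dots,z_{k-1})$, and $\bE[g]=p_{2,k-1}$. It takes values in $[-3,1]$, so $\Var(g)\le4$. By conditioning on $z_0,\dots,z_k$, we see that
\begin{equation*}
\bE[M_k\cdot V]=\bE\big[(\si_1\cdot m_{1,k})(\si_2\cdot m_{2,k-1})\big],\qquad\bE|V|^2=\bE\big[(\si_1\cdot m_{1,k})\,|m_{2,k-1}|^2\big].
\end{equation*}
The inequality $|M_k|^2\ge2M_k\cdot V-|V|^2$ thus gives $\bE|M_k|^2\ge N\,\bE[g\,\si_1\cdot m_{1,k}]$. Let $D:=\dr_{q_{1,k}}\cH$, whose mean is $-Nw_kp_{1,k}$. By \eqref{e.ibp}, and then by the Cauchy--Schwarz inequality for the covariance of $g$ and $D$,
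\begin{equation*}
\frac{w_k}{N^2}\,\bE|M_k|^2\ge-\frac1N\,\bE[gD]\ge w_k\,p_{1,k}\,p_{2,k-1}-\frac2N\Var(D)^{\frac12}.
\end{equation*}
It remains to sum over $k$ and to use \eqref{e.der} and \eqref{e.var}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.finite}]
Choose $\zeta_0:=1/K$, and $\zeta_k:=k/K$ for $1\le k\le K$. Then $w_0=w_K=0$, and the other $w_k$ equal $1/K$. We check the three assumptions of Proposition~\ref{p.comp} for
\begin{equation*}
G(t,q):=F_\zeta(t,q)+2S(q).
\end{equation*}

\emph{Step 1.} By \eqref{e.der}, we have $\dr_tG\ge0$ and
\begin{equation}\label{e.gradG}
\nabla G=K^{-1}(p_{a,1},\dots,p_{a,K-1},2)_{a\in\{1,2\}}.
\end{equation}
Together with \eqref{e.mono}, this gives (i).

\emph{Step 2.} If we replace $\zeta_0$ by $0$ and keep the other exponents, then $F_\zeta(t,q)$ becomes $\bar F_N(t,\nu^q)$, where $\nu_a^q:=K^{-1}\sum_{k=0}^{K-1}\de_{q_{a,k}}$. Jensen's inequality in the last step of \eqref{e.rec} shows that $F_\zeta(t,q)\le\bar F_N(t,\nu^q)$. Equality holds at $t=0$, where $X_0$ does not depend on $J$. Since $W(\nu^q,\mu^q)=K^{-1}\sum_{a,k}\Delta q_{a,k}=S(q)$, we deduce from \eqref{e.lip} that
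\begin{equation}\label{e.sandwich}
G(0,q)\ge\bar F_N(0,\mu^q)+S(q),\qquad G(t,q)\le\bar F_N(t,\mu^q)+3S(q).
\end{equation}
The first of these bounds gives (ii).

\emph{Step 3.} By \eqref{e.mono}, we have $\sum_{k=1}^{K-1}p_{1,k}(p_{2,k}-p_{2,k-1})\le1$. Hence, by \eqref{e.gradG},
\begin{equation*}
\sH(\nabla G)=\frac1K\sum_{k=1}^{K-1}p_{1,k}\,p_{2,k}+\frac4K\le\sum_{k=1}^Kw_k\,p_{1,k}\,p_{2,k-1}+\frac5K.
\end{equation*}
The functions $G$ and $F_\zeta$ have the same second derivatives. At a point where \eqref{e.good} holds, the error term in Proposition~\ref{p.key} is therefore at most $2(K/N)^{1/2}\cdot K\cdot4K^{5/2}$. This gives (iii) with
\begin{equation*}
\gamma:=\frac5K+\frac{8K^4}{\sqrt N}.
\end{equation*}
Proposition~\ref{p.comp} and the second bound in \eqref{e.sandwich} now yield the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.full}]
By \eqref{e.psi}, Theorem~\ref{t.finite} applies to $u=f^{(K)}$ for every $N$. We take $x=x^{(K)}(\mu)$, use \eqref{e.lip}, and let $N$ tend to infinity, to obtain
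\begin{equation*}
\liminf_{N\to\infty}\bar F_N(t,\mu)\ge f^{(K)}(t,x)-W(\mu^x,\mu)-3S(x)-\frac{6+11t}K.
\end{equation*}
Now let $K$ tend to infinity. Each $Q_{\mu_a}$ is integrable, so $S(x)=\sum_a\int_{1-1/K}^1Q_{\mu_a}$ tends to zero. The quantile function of $\mu_a^x$ is obtained by averaging $Q_{\mu_a}$ over consecutive intervals of length $1/K$. These averages converge to $Q_{\mu_a}$ in $L^1$, so $W(\mu^x,\mu)$ tends to zero as well. By the definition \eqref{e.def.f}, the right side converges to $f(t,\mu)$.
\end{proof}

\begin{remark}[Other reference measures]
The product form of $P_N$ served only to show that $\bar F_N(0,\cdot)$ does not depend on $N$. Theorem~\ref{t.finite} holds, with the same proof and the same constants, for every probability measure $P_N$ supported in $\{|\si_1|^2\le N,\ |\si_2|^2\le N\}$. No symmetry between the sites is required.
\end{remark}

\begin{remark}[A rate]
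It is shown in \cite[Proposition~3.7]{M} that $|f(t,(\de_0,\de_0))-f^{(K)}(t,0)|\le CtK^{-1/2}$ for a constant $C$. Combining this with Theorem~\ref{t.finite}, for $K$ of order $N^{1/9}$, gives a constant $C'$ such that, for all $N\ge1$ and $t\ge0$,
\begin{equation*}
\bar F_N(t,(\de_0,\de_0))\ge f(t,(\de_0,\de_0))-C'(1+t)N^{-1/18}.
\end{equation*}
\end{remark}

\end{document}
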